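\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\bT}{\boldsymbol{T}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}

\title{A Short Proof of the Norm Formula\\ for Symmetric Macdonald Superpolynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dunkl [\textit{SIGMA} \textbf{17} (2021), 054] constructed Macdonald polynomials with values in polynomials of anti-commuting variables, and found the squared norms of those which are symmetric for the Hecke algebra. We give a short proof of this norm formula. Self-adjointness of a single Hecke generator compares two neighboring eigencomponents of a symmetric polynomial. The comparison shows that the squared norms of the components are proportional to the terms of Macdonald's identity for the Poincar\'e polynomial. No symmetrization operator is needed. The fermionic basis, the nonsymmetric polynomials and their norms are also derived. The formula for the minimal symmetric polynomial follows, with one factor restored, and so does a formula for antisymmetric polynomials.
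\end{abstract}

\section{Introduction}

Dunkl and Luque \cite{DL} defined nonsymmetric Macdonald polynomials with values in a module of the Hecke algebra, following Griffeth's work \cite{G} on Jack polynomials. Dunkl \cite{D19} found a symmetric bilinear form in which they are orthogonal. In \cite{D} he took the module to consist of polynomials in anti-commuting variables. The main result there is a product formula for the squared norm of the symmetric superpolynomial attached to a column-strict hook tableau. It is Theorem~\ref{main} below, and its minimal case is Theorem~\ref{minimal}.

The proof in \cite{D}, like the one for a related pairing in \cite[Section~6]{DL}, follows Baker and Forrester \cite{BF99}. A symmetrization operator is constructed and applied to one nonsymmetric polynomial, and a coefficient is followed through its factors by a case analysis. The nonsymmetric norms and the existence of the symmetric polynomial are quoted from \cite{D19,DL}. Bechtloff Weising \cite{BW} has since treated the symmetrization of vector-valued Macdonald polynomials by means of periodic tableaux.

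Here we split a symmetric polynomial $p$ into eigenvectors $p_\zeta$ of the Cherednik operators. The number $\langle\bT_ip_{s_i\zeta},p_\zeta\rangle$ is symmetric in $\zeta$ and $s_i\zeta$, and it is an explicit multiple of $\|p_\zeta\|^2$. This determines all ratios of the numbers $\|p_\zeta\|^2$, and a classical identity adds them up (Proposition~\ref{key}).

The closest earlier argument is that of Dunkl and Griffeth \cite[Section~2]{DG} for generalized Jack polynomials, which adapts the proof of \cite[(5.8.24)]{M03}. They sum squared norms with the rational form of the same identity, and that use of the identity is not new here. They obtain the summands by expanding the symmetrizer in products of intertwiners, using the braid relations for intertwiners, and afterwards identify the leading coefficient. Our argument needs none of these three steps.

Section~\ref{S2} writes the fermionic basis as products of linear forms. It rests on the known description of hook representations as exterior powers of the Burau representation (see \cite{J}). Section~\ref{S3} constructs the nonsymmetric polynomials and the bilinear form. The recursion is that of Knop \cite{K} and Sahi \cite{S}, in the form used in \cite{DL,L}, and the norm is written in the shape of Griffeth's formula \cite{G}. These two sections make the paper self-contained: apart from standard facts about the Hecke algebra, we quote only the commutation relations in Section~\ref{ops}. Section~\ref{S4} proves the main theorem, and a reader who knows \cite{D} can begin there after Lemma~\ref{step} and Section~\ref{spec}.

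\section{The Hecke algebra and hook modules}\label{S2}

\subsection{Definitions and intertwiners}

Fix $N\ge2$ and $0\le m<N$. The parameters $q,t$ are nonzero elements of a field $\mathbb K$, generic in the sense that $q^at^b\ne1$ for integers $(a,b)\ne(0,0)$ with $|b|\le N$. We write $[n]_t=\frac{1-t^n}{1-t}$, $[n]_t!=[1]_t\cdots[n]_t$ and $(z;q)_n=\prod_{k=0}^{n-1}(1-zq^k)$. For a symmetric bilinear form $\|f\|^2$ means $\langle f,f\rangle$. Put
\[
u_0(z)=\frac{t-z}{1-z},\qquad u_1(z)=\frac{1-tz}{1-z},\qquad u(z)=u_0(z)u_1(z),
\]
so that $u_0(z)=u_1(1/z)$ and $u_0(z)+u_1(z)=1+t$.

The algebra $\mathcal H_N(t)$ has generators $T_1,\dots,T_{N-1}$ satisfying the braid relations and $(T_i-t)(T_i+1)=0$. Let $s_i$ be the transposition $(i,i+1)$, and let $T(r)=T_{i_1}\cdots T_{i_k}$ when $r=s_{i_1}\cdots s_{i_k}$ is reduced. Suppose that commuting operators $\xi_1,\dots,\xi_N$ act on an $\mathcal H_N(t)$-module with
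\begin{equation}\label{rel}
\xi_i=t^{-1}T_i\xi_{i+1}T_i,\qquad T_i\xi_j=\xi_jT_i\quad(j\ne i,i+1).
\end{equation}
The Jucys--Murphy elements $\omega_i=t^{i-N}T_i\cdots T_{N-1}T_{N-1}\cdots T_i$ are the standard example. A vector $f$ has \emph{weight} $\zeta$ if $\xi_jf=\zeta_jf$ for all $j$. Whenever $\zeta$ and $i$ are given, $z$ denotes $\zeta_{i+1}/\zeta_i$. If $z\neq1$ define
\[
\sigma_if=\big(T_i-t+u_1(z)\big)f .
\]

\begin{Lemma}\label{step}
The vector $g=\sigma_if$ has weight $s_i\zeta$, and
\begin{equation}\label{rank1}
(T_i-t)f=g-u_1(z)f,\qquad (T_i-t)g=-u_0(z)\big(g-u_1(z)f\big).
\end{equation}
If $\langle f,g\rangle=0$, then $\langle T_if,g\rangle=\langle f,T_ig\rangle$ is equivalent to $\|g\|^2=u(z)\|f\|^2$.
\end{Lemma}

\begin{proof}
From \eqref{rel} we get $\xi_iT_i=T_i\xi_{i+1}+(t-1)\xi_i$ and $\xi_{i+1}T_i=T_i\xi_i-(t-1)\xi_i$. Since $u_1(z)-t=\frac{t-1}{z-1}$, these give the weight of $g$. The first equation in \eqref{rank1} is the definition, and the second follows from $(T_i-t)^2=-(1+t)(T_i-t)$. Pair the first with $g$ and the second with $f$ to get the last claim.
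\end{proof}

\subsection{Products of anti-commuting linear forms}

Let $\cP=\bigoplus\cP_n$ be the exterior algebra on $\theta_1,\dots,\theta_N$. For $E\subset\{1,\dots,N\}$ let $\phi_E$ be the product of the $\theta_i$, $i\in E$, in increasing order, and let
\[
\inv(E)=\#\{(i,j):i\in E,\ j\notin E,\ i<j\}=\sum_{i\in E}(N-i)-\binom{\#E}2 .
\]
The action of $\mathcal H_N(t)$ in \cite{D} is $T_i=tU_i$, where $U_i$ is the algebra automorphism which fixes the other variables and satisfies
\[
U_i\theta_i=t^{-1}\theta_{i+1},\qquad U_i\theta_{i+1}=\theta_i+(1-t^{-1})\theta_{i+1}.
\]
The form is $\langle\phi_E,\phi_F\rangle=\delta_{E,F}\,t^{-\inv(E)}$. For linear $f_a,f_b'$ the second expression for $\inv$ gives
\begin{equation}\label{gram}
\langle f_1\cdots f_n,f_1'\cdots f_n'\rangle=t^{\binom n2}\det\big[\langle f_a,f_b'\rangle\big].
\end{equation}
Each $U_i$ is self-adjoint on $\cP_1$ by inspection, and therefore on $\cP$. Let $D$ be the odd derivation with $D\theta_i=t^{i-1}$, and let $\cP_{m,0}=\cP_m\cap\ker D$.

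\begin{Definition}
Let $\mathcal Y_0=\{E:\#E=m+1,\ N\in E\}$. For $E\in\mathcal Y_0$ fill the hook $(N-m,1^m)$ with $1,\dots,N$, decreasing away from the corner, so that the first column is $E$. Call this tableau $Y_E$. The \emph{content} (column minus row) of the cell containing $i$ is
\[
c(i,E)=-\#\{j\in E:j>i\}\quad(i\in E),\qquad c(i,E)=\#\{j\notin E:j\ge i\}\quad(i\notin E).
\]
For $k=0,1$ let $\cC_k(E)=\prod u_k\big(t^{c(i,E)-c(j,E)}\big)$, over all $i<j$ with $c(i,E)<0<c(j,E)$. Finally set $v_N=\theta_1+\dots+\theta_N$ and
\[
v_j=\theta_j-\frac{\theta_{j+1}+\dots+\theta_N}{t[N-j]_t}\quad(j<N),\qquad
\tau_E=(-1)^mt^{N-1+\inv(E)}\prod_{j\in E\setminus\{N\}}v_j ,
\]
with the factors in increasing order.
\end{Definition}

\begin{Proposition}\label{tau}
The $\tau_E$ form an orthogonal basis of the submodule $\cP_{m,0}$, and $\omega_i\tau_E=t^{c(i,E)}\tau_E$. If $c(j,E)>0>c(j+1,E)$ then $\sigma_j\tau_E=\tau_{s_jE}$. Moreover
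\begin{equation}\label{taunorm}
\|\tau_E\|^2=t^{2(N-m-1)+\inv(E)}\prod_{j\in E\setminus\{N\}}\frac{[N-j+1]_t}{[N-j]_t}
=t^{2(N-m-1)}[m+1]_t\,\cC_0(E)\,\cC_1(E).
\end{equation}
\end{Proposition}

\begin{proof}
On $\cP_1$ we have $Df=t^{N-1}\langle f,v_N\rangle$. Also $Dv_j=0$ for $j<N$, and $Dv_N=[N]_t\neq0$. For $i<j<N$ the coefficients of $v_i$ are constant on the support of $v_j$. Hence the $v_j$ are orthogonal, and $v_1,\dots,v_{N-1}$ generate $\ker D$. Their span $v_N^\perp$ is stable under the $U_i$, which fix $v_N$. The first statement and the first norm formula now follow from \eqref{gram} and $\|v_j\|^2=t^{j-N-1}[N-j+1]_t/[N-j]_t$ for $j<N$.

For $i<N$ write $\omega_i=t^{N-i}\Omega_i$, where $\Omega_i=U_i\cdots U_{N-1}U_{N-1}\cdots U_i$ is an automorphism. It fixes $v_j$ if $j<i$ or $j=N$, because each of its factors does. For $k>i$,
\[
U_{N-1}\cdots U_i\,\theta_k=\theta_{k-1}+(1-t^{-1})t^{k-N}\theta_N,\qquad U_i\cdots U_{N-1}\,\theta_{k-1}=t^{-1}\theta_k .
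\]
Thus $Dv_j=0$ gives $\Omega_iv_j=t^{-1}v_j$ for $i<j<N$. Since $\Omega_i$ is self-adjoint, the remaining vector $v_i$ is also an eigenvector. Its eigenvalue is $t^{i-N-1}$, because $\Omega_i$ has determinant $t^{-2(N-i)}$ on $\cP_1$. Multiplying these eigenvalues gives $\omega_i\tau_E=t^{c(i,E)}\tau_E$.

If $c(j,E)>0>c(j+1,E)$, then $\sigma_j\tau_E$ has the weight of $\tau_{s_jE}$ and is a multiple of it. The monomial of least index sum in $\tau_E$ is $\phi_{E\setminus\{N\}}$. The operator $T_j$ lowers index sums by at most one, and its value on this monomial contains $\phi_{s_jE\setminus\{N\}}$ with coefficient $t$. As $\inv(s_jE)=\inv(E)+1$, the multiple is $1$. Such moves lead from $E_0=\{N-m,\dots,N\}$ to every $E$, and each multiplies both $\|\tau_E\|^2$ and $\cC_0(E)\cC_1(E)$ by $u(z)$. The two norm formulas agree at $E_0$, hence everywhere.
\end{proof}

\begin{Remark}
From $\phi_{E_0}=v_{N-m}\cdots v_{N-1}\theta_N$ we get $\tau_{E_0}=D\phi_{E_0}$, so the $\tau_E$ are the vectors defined recursively in \cite{D}. The other isotype considered there is $\cP_{m+1,1}=v_N\cP_{m,0}$. Multiplication by $v_N$ commutes with the $T_i$ and multiplies the form on $\cP_{m,0}$ by $t^{m+1-N}[N]_t$. Everything below therefore transfers to that isotype.
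\end{Remark}

\section{Nonsymmetric polynomials}\label{S3}

\subsection{The operators}\label{ops}

On $s\cP_{m,0}=\mathbb K[x_1,\dots,x_N]\otimes\cP_{m,0}$ define, with $T^{(N)}=T_{N-1}\cdots T_1$,
\begin{gather*}
\bT_ip(x)=(1-t)x_{i+1}\frac{p(x)-p(xs_i)}{x_i-x_{i+1}}+T_ip(xs_i),\qquad
\boldsymbol wp(x)=T^{(N)}p(qx_N,x_1,\dots,x_{N-1}),\\
\xi_i=t^{i-N}\bT_i\cdots\bT_{N-1}\,\boldsymbol w\,\bT_1^{-1}\cdots\bT_{i-1}^{-1},\qquad \Psi=x_N\boldsymbol w .
\end{gather*}
We use the following relations \cite{BF97,DL}. The $\bT_i$ represent $\mathcal H_N(t)$. The $\xi_i$ commute and satisfy \eqref{rel} with $\bT_i$ in place of $T_i$. Also $\xi_i\Psi=\Psi\xi_{i+1}$ for $i<N$, and $\xi_N\Psi=q\Psi\xi_1$. On polynomials of degree zero in $x$ we have $\xi_i=\omega_i$.

\subsection{Spectral vectors}\label{spec}

For $\alpha\in\mathbb N_0^N$ let $\alpha^+$ be its nonincreasing rearrangement. Let $r_\alpha(i)$ be the rank of position $i$ when the positions are sorted by decreasing $\alpha_i$, with ties taken from left to right. The \emph{spectral vector} $\zeta=\zeta_{\alpha,E}$ is
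\[
\zeta_i=q^{\alpha_i}t^{c_i},\qquad c_i=c(r_\alpha(i),E).
\]
It determines $(\alpha,E)$. Its entries are distinct, because the cells of a hook have distinct contents. If $\Phi\alpha=(\alpha_2,\dots,\alpha_N,\alpha_1+1)$, then $r_{\Phi\alpha}=(r_\alpha(2),\dots,r_\alpha(N),r_\alpha(1))$ and $\zeta_{\Phi\alpha,E}=(\zeta_2,\dots,\zeta_N,q\zeta_1)$.

Attach $\zeta_i$ to the cell of content $c_i$. The exponents of $q$ then increase weakly away from the corner. By the definition of rank, a rearrangement of $\zeta$ is again a spectral vector exactly when it has this property:
\begin{itemize}
\item[$(*)$] of two adjacent cells with equal exponents of $q$, the one farther from the corner comes first.
\end{itemize}
In particular $s_i\zeta$ is a spectral vector exactly when $z\ne t^{\pm1}$. Call $\zeta\to s_i\zeta$ a \emph{step} if
\[
\alpha_i<\alpha_{i+1},\qquad\text{or}\qquad \alpha_i=\alpha_{i+1}\ \text{ and }\ c_i>0>c_{i+1}.
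\]
The new label is $(s_i\alpha,E)$ in the first case and $(\alpha,s_jE)$, $j=r_\alpha(i)$, in the second. Any two spectral vectors $\zeta$, $s_i\zeta$ are joined by a step in exactly one direction.

\subsection{The eigenfunctions}

One index set controls both the triangularity and the norms. With $\chi$ denoting the truth value, let
\[
I(\alpha)=\big\{(a,b,k):1\le a,b\le N,\ 1\le k\le\alpha_a-\alpha_b-\chi(a>b)\big\},\qquad \ell(\alpha)=\#I(\alpha).
\]
Then $\ell$ is the restriction of a convex function on $\mathbb R^N$, namely a sum of positive parts of affine functions.

\begin{Lemma}\label{index}
The set $I(\Phi\alpha)$ is $I(\alpha)$ with the positions rotated. If $\alpha_i\le\alpha_{i+1}$, then $I(s_i\alpha)$ is $I(\alpha)$ with positions $i,i+1$ exchanged, together with the one new triple $(i,i+1,\alpha_{i+1}-\alpha_i)$ when $\alpha_i<\alpha_{i+1}$.
\end{Lemma}

\begin{proof}
Under $\Phi$ the change in $\chi$ cancels the increase of $\alpha_1$. Under $s_i$ only the pairs $(i,i+1)$ and $(i+1,i)$ have a different value of $\chi$.
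\end{proof}

As in \cite{DL,D}, the leading coefficients are given by the invertible elements
\[
L_\alpha=q^{\sum_i\binom{\alpha_i}2}\,T(r_\alpha)^{-1}\prod_{j=1}^N\big(t^{N-j}\omega_j\big)^{\alpha_j^+}.
\]

\begin{Theorem}\label{basis}
For each $\zeta=\zeta_{\alpha,E}$ there is a unique polynomial $M_\zeta=M_{\alpha,E}$ of weight $\zeta$ in which $x^\alpha$ has coefficient $L_\alpha\tau_E$. These polynomials form a basis of $s\cP_{m,0}$, and $\Psi M_{\alpha,E}=M_{\Phi\alpha,E}$. Further, $\sigma_iM_\zeta=M_{s_i\zeta}$ if $\zeta\to s_i\zeta$ is a step, and $\sigma_iM_\zeta=0$ if $z=t^{\pm1}$.
\end{Theorem}

\begin{proof}
We first check three identities, which come from \cite[Section~2]{DL}:
\begin{equation}\label{Lrel}
\begin{gathered}
L_{s_i\alpha}=T_iL_\alpha\quad(\alpha_i<\alpha_{i+1}),\qquad
T_iL_\alpha=L_\alpha T_{r_\alpha(i)}\quad(\alpha_i=\alpha_{i+1}),\\
L_{\Phi\alpha}=q^{\alpha_1}T^{(N)}L_\alpha .
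\end{gathered}
\end{equation}
In the first case $r_\alpha=r_{s_i\alpha}s_i$ and the lengths add. In the second, with $j=r_\alpha(i)$, the permutation $r_\alpha s_i=s_jr_\alpha$ is longer than $r_\alpha$, and $T_j$ commutes with $\omega_j\omega_{j+1}$. For the third let $j=r_\alpha(1)$. Then $r_\alpha=s_{j-1}\cdots s_1y$ and $r_{\Phi\alpha}=s_j\cdots s_{N-1}y'$ with lengths adding, where $y$ fixes $1$ and $y'$ is $y$ with all indices lowered by one. The braid relations give $T(y')T^{(N)}=T^{(N)}T(y)$, so $T(r_{\Phi\alpha})T^{(N)}=t^{N-j}\omega_jT(r_\alpha)$. Since $(\Phi\alpha)^+$ is $\alpha^+$ with its $j$th part raised by one, the third identity follows.

Say that a homogeneous polynomial has \emph{top} $x^\alpha v$ if all its other monomials $x^\beta$ satisfy $\ell(\beta)<\ell(\alpha)$. The operator $\Psi$ turns the top $x^\alpha v$ into the top $x^{\Phi\alpha}q^{\alpha_1}T^{(N)}v$. The exponents $\gamma$ in $\bT_i(x^\beta v)$ lie on the segment from $\beta$ to $s_i\beta$, and $\ell(s_i\beta)\le\ell(\beta)+1$. By convexity
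\begin{equation}\label{convex}
\ell(\gamma)\le\ell(\beta)\quad\text{unless}\quad\gamma=s_i\beta .
\end{equation}
If $\beta_i\le\beta_{i+1}$, the coefficient of $x^{s_i\beta}$ is $T_iv$. So for $\alpha_i<\alpha_{i+1}$ the operator $\sigma_i$ turns the top $x^\alpha v$ into the top $x^{s_i\alpha}T_iv$.

A nonzero $\alpha$ has either $\alpha_N>0$ or $\alpha_i>\alpha_{i+1}$ for some $i$. Start from $M_{0,E}=\tau_E$ and apply $\Psi$ or $\sigma_i$. Induction on $|\alpha|+\ell(\alpha)$ then produces a polynomial of weight $\zeta_{\alpha,E}$ with top $x^\alpha L_\alpha\tau_E$. By triangularity these polynomials form a basis. Their weights are distinct, so every weight space is a line. This proves uniqueness, the rule for $\Psi$, and the rule for steps with $\alpha_i<\alpha_{i+1}$.

If $z=t^{\pm1}$ then $s_i\zeta$ is not a spectral vector, so $\sigma_iM_\zeta=0$. For a step with $\alpha_i=\alpha_{i+1}$ and $j=r_\alpha(i)$, \eqref{convex} shows that only the top of $M_{\alpha,E}$ contributes to $x^\alpha$ in $\sigma_iM_{\alpha,E}$. By \eqref{Lrel} the coefficient is $L_\alpha\sigma_j\tau_E=L_\alpha\tau_{s_jE}$, as required.
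\end{proof}

\subsection{The bilinear form}

The operator $\Psi^{-1}(1-\xi_N)$ is written $\boldsymbol w^{-1}\boldsymbol D_N$ in \cite{D}. It kills $M_{\alpha,E}$ when $\alpha_N=0$, since then $\zeta_N=1$. It maps $M_{\Phi\alpha,E}$ to $(1-q^{\alpha_1+1}t^{c_1})M_{\alpha,E}$.

\begin{Theorem}\label{form}
Exactly one symmetric bilinear form on $s\cP_{m,0}$ extends the form on $\cP_{m,0}$, makes the $\bT_i$ and $\xi_N$ self-adjoint, and satisfies $\langle\Psi^{-1}(1-\xi_N)f,g\rangle=(1-q)\langle f,\Psi g\rangle$. In this form the $M_{\alpha,E}$ are orthogonal, and
\begin{equation}\label{nsnorm}
\|M_{\alpha,E}\|^2=\|\tau_E\|^2\,(1-q)^{-|\alpha|}\prod_{i=1}^N(qt^{c_i};q)_{\alpha_i}\prod_{(a,b,k)\in I(\alpha)}u\big(q^kt^{c_a-c_b}\big).
\end{equation}
\end{Theorem}

\begin{proof}
By \eqref{rel} the conditions make every $\xi_i$ self-adjoint, which forces orthogonality. For a form in which the basis is orthogonal, Lemma~\ref{step} and Theorem~\ref{basis} show that the conditions are equivalent to $\|M_{0,E}\|^2=\|\tau_E\|^2$ and
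\[
\|M_{s_i\zeta}\|^2=u(z)\|M_\zeta\|^2\ \text{ for each step},\qquad
\|M_{\Phi\alpha,E}\|^2=\frac{1-q^{\alpha_1+1}t^{c_1}}{1-q}\|M_{\alpha,E}\|^2 .
\]
These recursions have at most one solution. By Lemma~\ref{index} the right side of \eqref{nsnorm} satisfies them. For a step with $\alpha_i<\alpha_{i+1}$ the new triple supplies $u(z)$. For a step with $\alpha_i=\alpha_{i+1}$ the factor $\|\tau_E\|^2$ supplies it. Under $\Phi$ the last product does not change.
\end{proof}

For a partition $\lambda$ put $k(\lambda)=\sum_{i<j}(\lambda_i-\lambda_j)=\sum_i(N-2i+1)\lambda_i$. Since $u(z)=t(1-z/t)(1-tz)/(1-z)^2$, formula \eqref{nsnorm} becomes
\begin{equation}\label{partnorm}
\|M_{\lambda,E}\|^2=\frac{t^{k(\lambda)}\|\tau_E\|^2}{(1-q)^{|\lambda|}}\prod_{i=1}^N(qt^{c_i};q)_{\lambda_i}
\prod_{i<j}\frac{(qt^{c_i-c_j-1};q)_{\lambda_i-\lambda_j}(qt^{c_i-c_j+1};q)_{\lambda_i-\lambda_j}}{(qt^{c_i-c_j};q)_{\lambda_i-\lambda_j}^2}.
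\end{equation}

\section{Symmetric superpolynomials}\label{S4}

\subsection{Orderings of a tableau}

A polynomial $p$ is \emph{symmetric} if $\bT_ip=tp$ for all $i$. Fix a partition $\lambda\in\mathbb N_0^N$ and $E\in\mathcal Y_0$. The tableau $\lfloor\lambda,E\rfloor$ is obtained from $Y_E$ by writing $\lambda_i$ in place of $i$. It carries the same information as the set $Z$ of the $N$ entries of $\zeta_{\lambda,E}$. Let $\mathcal M(\lambda,E)$ be the span of those $M_\zeta$ for which $\zeta$ is an ordering of $Z$.

\begin{Definition}
Among the sets $F$ with $\lfloor\lambda,F\rfloor=\lfloor\lambda,E\rfloor$, the \emph{sink} $E_S$ is the one in which a cell of negative content has a smaller label than each cell of positive content with the same entry. The \emph{root} $E_R$ is the one in which it has a larger label. Put $\zeta^*=\zeta_{\lambda,E_S}$. For an ordering $\zeta$ of $Z$, an \emph{inversion} is a pair $i<j$ such that $\zeta_j$ precedes $\zeta_i$ in $\zeta^*$, and
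\[
\pi(\zeta)=\prod_{i<j}u_1(\zeta_i/\zeta_j)=\prod_{i<j}\frac{\zeta_j-t\zeta_i}{\zeta_j-\zeta_i}.
\]
\end{Definition}

Until Section~\ref{anti} we assume that $\lfloor\lambda,E\rfloor$ is \emph{column-strict}, that is, the entries in its first column are distinct.

\begin{Lemma}\label{order}
An ordering $\zeta$ of $Z$ is a spectral vector if and only if $\pi(\zeta)\ne0$. Every spectral ordering leads to $\zeta^*$ by steps, and each step removes one inversion.
\end{Lemma}

\begin{proof}
By column-strictness, $\zeta_j=t\zeta_i$ means that the two cells are adjacent in the row, have equal entries, and that the cell of $\zeta_j$ is farther from the corner. So $(*)$ fails exactly when this happens for some $i<j$, that is, when $\pi(\zeta)=0$. For spectral $\zeta$, the inversions are the pairs $i<j$ with $\alpha_i<\alpha_j$, or with $\alpha_i=\alpha_j$ and $c_i>0>c_j$. Hence the steps are the exchanges of adjacent inversions, and any $\zeta\ne\zeta^*$ has one.
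\end{proof}

\begin{Theorem}\label{exist}
The space $\mathcal M(\lambda,E)$ contains exactly one symmetric polynomial in which $M_{\lambda,E_S}$ has coefficient $1$. It is
\[
p_{\lambda,E}=\sum_\zeta A(\zeta)M_\zeta,\qquad A(\zeta)=\prod_{\text{inversions }(i,j)}u_0(\zeta_j/\zeta_i),
\]
summed over the spectral orderings of $Z$.
\end{Theorem}

\begin{proof}
For fixed $i$, the space $\mathcal M(\lambda,E)$ is a direct sum of $\bT_i$-stable planes, one for each step $\zeta\to s_i\zeta$, and lines with $z=t^{\pm1}$. Lemma~\ref{order} excludes $z=t$. For $z=t^{-1}$ we have $\sigma_iM_\zeta=0$ and $u_1(z)=0$, so $\bT_iM_\zeta=tM_\zeta$. On the planes, \eqref{rank1} shows that $\sum A(\zeta)M_\zeta$ is symmetric exactly when $A(\zeta)=u_0(z)A(s_i\zeta)$ for every step. By Lemma~\ref{order} the stated product is the only solution with $A(\zeta^*)=1$.
\end{proof}

For $\zeta=\zeta_{\alpha,F}$, the product of $u_k(\zeta_j/\zeta_i)$ over the inversions with $\alpha_i=\alpha_j$ is $\cC_k(E_S)/\cC_k(F)$. Indeed, these inversions are the pairs of cells counted in $\cC_k(E_S)$ but not in $\cC_k(F)$. The other inversions give the product called $\mathcal R_k(\alpha,F)$ in \cite{D}. Thus $A(\zeta)=\cC_0(E_S)\mathcal R_0(\alpha,F)/\cC_0(F)$, which is the expression given there.

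\subsection{Norms}

The next identity is Macdonald's \cite[Chapter~III, (1.4)]{M95}. We include its usual proof.

\begin{Lemma}\label{poincare}
The sum of $\pi(\zeta)$ over all $N!$ orderings of $Z$ equals $[N]_t!$.
\end{Lemma}

\begin{proof}
Regard $t$ and the elements of $Z$ as indeterminates. The sum is an alternating polynomial of degree $\binom N2$ divided by the Vandermonde product, so it does not depend on $Z$. For $Z=\{1,t,\dots,t^{N-1}\}$ the only nonzero term is
\begin{equation}\label{string}
\pi(t^{N-1},\dots,t,1)=\prod_{i<j}\frac{1-t^{j-i+1}}{1-t^{j-i}}=[N]_t!\,.
\end{equation}
\end{proof}

\begin{Proposition}\label{key}
Let $p\in\mathcal M(\lambda,E)$ be symmetric, and let $p_\zeta$ be its component of weight $\zeta$. For every spectral ordering $\zeta$ of $Z$,
\[
\|p\|^2=\frac{[N]_t!}{\pi(\zeta)}\,\|p_\zeta\|^2 .
\]
\end{Proposition}

\begin{proof}
Suppose that $\zeta$ and $s_i\zeta$ are both spectral. By orthogonality and the first equation of \eqref{rank1},
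\[
0=\langle(\bT_i-t)p,p_\zeta\rangle=\langle\bT_ip_{s_i\zeta},p_\zeta\rangle-u_1(z)\|p_\zeta\|^2 .
\]
Since $\bT_i$ is self-adjoint, the first term on the right is unchanged when $\zeta$ and $s_i\zeta$ are exchanged. Therefore
\[
u_1(z)\|p_\zeta\|^2=u_1(1/z)\|p_{s_i\zeta}\|^2 .
\]
By its definition $\pi$ obeys the same rule, $u_1(z)\pi(\zeta)=u_1(1/z)\pi(s_i\zeta)$. By Lemma~\ref{order}, $\|p_\zeta\|^2=\kappa\,\pi(\zeta)$ for one constant $\kappa$, and $\pi$ vanishes on all other orderings. Hence $\|p\|^2=\kappa\sum_\zeta\pi(\zeta)=\kappa\,[N]_t!$.
\end{proof}

The main theorem is the case $\zeta=\zeta^*$, written out.

\begin{Theorem}\label{main}
Let $\lfloor\lambda,E\rfloor$ be column-strict, let $m_a$ be the number of entries equal to $a$ in its first row, and put $c_i=c(i,E_S)$. Then
\begin{align*}
\|p_{\lambda,E}\|^2={}&t^{2(N-m-1)+k(\lambda)}[m+1]_t\,(1-q)^{-|\lambda|}\prod_{i=1}^N(qt^{c_i};q)_{\lambda_i}\\
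&\times\prod_{\lambda_i>\lambda_j}\frac{(qt^{c_i-c_j-1};q)_{\lambda_i-\lambda_j}\,(qt^{c_i-c_j+1};q)_{\lambda_i-\lambda_j-1}}
{(1-q^{\lambda_i-\lambda_j}t^{c_i-c_j})\,(qt^{c_i-c_j};q)_{\lambda_i-\lambda_j-1}^2}\\
&\times\frac{[N]_t!}{\prod_{a\ge0}[m_a]_t!}\,\cC_0(E_S)\,\cC_1(E_R).
\end{align*}
\end{Theorem}

\begin{proof}
Proposition~\ref{key} gives $\|p_{\lambda,E}\|^2=[N]_t!\,\|M_{\lambda,E_S}\|^2/\pi(\zeta^*)$. In $\pi(\zeta^*)$, the pairs of row cells with common entry $a$ contribute $[m_a]_t!$, as in \eqref{string}. The remaining pairs with equal entries are the inversions of $\zeta_{\lambda,E_R}$, and they contribute $\cC_1(E_S)/\cC_1(E_R)$. Thus
\[
\pi(\zeta^*)=\frac{\cC_1(E_S)}{\cC_1(E_R)}\prod_{a\ge0}[m_a]_t!\prod_{\lambda_i>\lambda_j}\frac{1-q^{\lambda_i-\lambda_j}t^{c_i-c_j+1}}{1-q^{\lambda_i-\lambda_j}t^{c_i-c_j}} .
\]
Divide \eqref{partnorm} by this, and insert the second value in \eqref{taunorm}.
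\end{proof}

\begin{Remark}
In \cite[Section~4.2]{D} the double product is printed over all $i<j$. The pairs with $\lambda_i=\lambda_j$ are to be omitted, as the case $m=0$, $\lambda=0$ shows.
\end{Remark}

\subsection{The polynomial of least degree}

\begin{Theorem}\label{minimal}
For $\lambda=(m,m-1,\dots,1,0,\dots,0)$ and $E=\{1,\dots,m,N\}$,
\[
\|p_{\lambda,E}\|^2=\frac{t^\gamma}{(1-q)^{m(m+1)/2}}\,\frac{[N]_t!\,[N]_t}{[N-m]_t!\,[N-m]_t}\,(qt^{-N};q)_m\prod_{a=2}^m(qt^{-a};q)_{a-1},
\]
where $\gamma=(N-m-1)\big(1+\binom{m+2}2\big)+\binom{m+2}3$.
\end{Theorem}

\begin{proof}
Here $E_R=E_S=E$ and $m_0=N-m$. By \eqref{taunorm},
\[
t^{2(N-m-1)}[m+1]_t\,\cC_0(E)\,\cC_1(E)=t^{(m+2)(N-m-1)}\frac{[N]_t}{[N-m]_t}.
\]
Also $k(\lambda)=(N-m-1)\binom{m+1}2+\binom{m+2}3$, which gives $\gamma$. It remains to simplify the $q$-factorials.

Write $G_d(h)=(qt^{-h};q)_d$. A pair with $\lambda_i-\lambda_j=d>0$ and $c_j-c_i=h$ contributes
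\[
\frac{G_d(h+1)\,G_{d-1}(h-1)}{G_d(h)\,G_{d-1}(h)}.
\]
The column cell with entry $a\geq1$ has content $-a$, so its own factor is $G_a(a)$. It is paired with the row cells, where $d=a$ and $a\le h<a+N-m$. It is also paired with the cells between it and the corner, where $1\le d=h<a$. Both products telescope, and the total for this cell is
\[
G_a(a)\cdot\frac{G_a(a+N-m)\,G_{a-1}(a-1)}{G_a(a)\,G_{a-1}(a-1+N-m)}\cdot\frac{G_{a-1}(a)}{G_{a-1}(a-1)}
=\frac{G_a(a+N-m)}{G_{a-1}(a-1+N-m)}\,G_{a-1}(a).
\]
The product over $1\le a\le m$ is $G_m(N)\prod_{a=2}^mG_{a-1}(a)$.
\end{proof}

\begin{Remark}
The power of $1-q$ appears in the general formula of \cite{D}, but is missing from the special case printed in \cite[Section~4.4]{D}. For example, $N=2$ and $m=1$ give $p_{\lambda,E}=(x_1-tx_2)(\theta_2-t\theta_1)$, with squared norm $t(1+t)^2(1-qt^{-2})/(1-q)$.
\end{Remark}

\subsection{The antisymmetric case}\label{anti}

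In \cite[Section~4.5]{D} it is noted that an antisymmetrizer would yield a norm formula for polynomials with $\bT_ip=-p$ for all $i$. The argument above gives one directly.

\begin{Proposition}
Suppose that the entries in the first row of $\lfloor\lambda,E\rfloor$ are distinct. Then $\mathcal M(\lambda,E)$ contains exactly one antisymmetric polynomial $p^a$ in which $M_{\lambda,E_S}$ has coefficient $1$, and
\[
\|p^a\|^2=[N]_t!\,\|M_{\lambda,E_S}\|^2\prod_{i<j}u_0(\zeta_i^*/\zeta_j^*)^{-1}.
\]
\end{Proposition}

\begin{proof}
Let $\pi^a(\zeta)=\prod_{i<j}u_0(\zeta_i/\zeta_j)$, which is $\pi$ of the reversed ordering. Now $(*)$ fails exactly when $\zeta_i=t\zeta_j$ for some $i<j$, so Lemmas~\ref{order} and~\ref{poincare} hold for $\pi^a$. Equations \eqref{rank1} can be written
\[
(T_i+1)f=g+u_0(z)f,\qquad (T_i+1)g=u_1(z)\big(g+u_0(z)f\big).
\]
The proof of Theorem~\ref{exist} then applies with $A(\zeta)=-u_1(z)A(s_i\zeta)$. The proof of Proposition~\ref{key} applies with $\bT_i+1$, $u_0$, $\pi^a$ in place of $\bT_i-t$, $u_1$, $\pi$.
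\end{proof}

\section{Conclusion}

The symmetric norm is the norm of one nonsymmetric polynomial multiplied by $[N]_t!/\pi(\zeta)$. The factorials $[m_a]_t!$ and the root $E_R$ in Theorem~\ref{main} arise only when the factors of $\pi(\zeta^*)$ are grouped. Proposition~\ref{key} uses neither the coefficients of the symmetric polynomial nor the values of the nonsymmetric norms. It would be interesting to know whether an equally local argument can settle the questions in \cite{D} about values of the symmetric polynomials at special points.

\end{document}
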